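\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\cN{{\mathcal N}}
\def\cG{{\mathcal G}}
\def\cC{{\mathcal C}}
\def\eps{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The annihilation plateau for signed Fleming-Viot processes in large finite spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a real symmetric matrix $A$ indexed by $M$ sites. In each generation of the signed Fleming-Viot process, about $N$ signed particles are born according to $A$, and opposite particles at the same site cancel. Schemes of this kind are used to compute fermionic ground states. They are observed to work only when $N$ exceeds a critical value, called the annihilation plateau. We prove that this phase transition occurs, and locate it exactly, for matrices with small entries whose unsigned version has a flat Perron vector. The critical value $N_c$ is the mass of the solution of an explicit nonlinear equation. Below $N_c$ the signed profile vanishes in equilibrium, and the growth rate is strictly larger than the spectral radius $\theta_A$ of $A$. Above $N_c$, under a mild gap condition, the process recovers $\theta_A$ and the dominant eigenspace. For the normalized adjacency matrix of a signed regular graph of large degree, $N_c=\alpha M$, where $e^{-\alpha}(I_0(\alpha)+I_1(\alpha))=\theta_A$. For general matrices we give a sufficient number of particles, which can be much smaller than $M$.
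\end{abstract}

{\em Keywords and phrases}: Fleming-Viot process. Annihilation. Sign problem. Phase transition.

{\em AMS 2020 subject classification numbers}: 60K35, 65C35, 65F15.

{\em Running head}: The annihilation plateau.

\section{Introduction}

Let $\Lambda$ be a set of $M\ge2$ \emph{sites}, and let $A$ and $B$ be real symmetric matrices indexed by $\Lambda$, with $|A(x,y)|\le B(x,y)$. The main case is $B=|A|$. We assume that $B$ is irreducible and aperiodic, and we divide both matrices by the same constant so that $B$ has spectral radius $1$. The spectral radius of $A$ is denoted by $\theta_A$; it is at most $1$. Scalar functions and products act on vectors coordinatewise. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the Euclidean product and norm, and $\|\cdot\|_1$ for the $l^1$-norm.

A configuration is a non-zero vector $\eta\in\Z^\Lambda$. Site $x$ holds $|\eta(x)|$ particles, all with the sign of $\eta(x)$. Given $N\ge1$, put
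\begin{equation}\label{wbD}
w(\eta)=\frac{\|\,|\eta|B\|_1}{N},\qquad
b(\eta)=\frac{|\eta|B}{w(\eta)},\qquad
D(\eta)=\frac{\eta A}{w(\eta)}.
\end{equation}
The \emph{signed Fleming-Viot process} is the Markov chain $(\eta_n,\,n\ge0)$ that moves from $\eta$ to
\begin{equation}\label{step}
\eta'(y)=Z^+(y)-Z^-(y),\qquad Z^\pm(y)\sim\text{Poisson}\Bigl(\frac{b(y)\pm D(y)}2\Bigr),
\end{equation}
where all the Poisson variables are independent. If $\eta'=0$, the draw is repeated.

Thus a particle at $x$ sends to $y$ a Poisson number of children with mean $B(x,y)/w$. Each child keeps the sign of its parent with probability $\frac12(1+A(x,y)/B(x,y))$, and opposite children at the same site cancel. The factor $w$ keeps the mean number of children, $\|b\|_1$, equal to $N$. We call $b$ the \emph{intensity} and $D$ the \emph{signed profile}. Since $D$ is the mean of \eqref{step}, the process is a random version of the power method, and the geometric mean of the factors $w(\eta_n)$ is its estimate of $\theta_A$. The transition laws form a tight family, so there is a stationary measure. We fix any one of them, and write $\P$ and $\E$ for the stationary process.

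If $A=B$ and all particles are positive, nothing cancels. We then have a version with discrete generations of the particle system of Burdzy, Ho\l yst and March \cite{BHM}. On a finite space, that system finds the Perron vector.

\begin{theorem}[Asselah, Ferrari and Groisman \cite{AFG}]\label{afg}
Take a continuous time Markov chain on $\Lambda\cup\{0\}$, irreducible on $\Lambda$ and absorbed at $0$. Under the stationary measure of its Fleming-Viot process with $N$ particles, the empirical distribution converges in probability, as $N\to\infty$, to the quasi-stationary distribution of the chain.
\end{theorem}

Signs and cancellation are the standard way to reach eigenvectors that are not positive. Burdzy and Quastel \cite{BQ} obtained the hydrodynamic limit of a Fleming-Viot system with two annihilating species. In computational physics cancellation is older \cite{AKLS}, and it is the basis of the full configuration interaction quantum Monte Carlo method ({\sc fciqmc}) of Booth, Thom and Alavi \cite{BTA}. These authors observed that the correct signs appear only when the population exceeds a value that depends on the matrix. This value, the \emph{annihilation plateau}, sets the cost of the method. Spencer, Blunt and Foulkes \cite{SBF} explained it as a competition between $A$ and $|A|$, using rate equations with a phenomenological quadratic loss term. Shepherd et al.\ \cite{Sh} gave numerical evidence for a phase transition.

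The rigorous results that we know of do not detect a threshold. Lim and Weare \cite{LiW} bound the error of related schemes under stability hypotheses on the iteration. Lu and Wang \cite{LuW} show that the $T$-th iterate of {\sc fciqmc} is accurate when the population exceeds a multiple of $T(\|A\|_{1\to1}/\theta_A)^{2T}$. Weare and Webber \cite{WW} obtain dimension-free bounds for linear systems rather than eigenproblems. We prove that the process \eqref{step} has a sharp threshold in equilibrium, and we compute it.

To guess its value, suppose that the signs are disordered, so that $D\approx0$. Then $\eta'(y)$ is distributed as a rate one simple random walk at time $b(y)$. Its mean absolute value is $F(b(y))$, where
\begin{equation}\label{F}
F(b)=b\,\sigma(b),\qquad \sigma(b)=e^{-b}\bigl(I_0(b)+I_1(b)\bigr),
\end{equation}
and $I_0,I_1$ are modified Bessel functions. A steady state with growth rate $\theta$ should therefore solve the \emph{plateau equation}
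\begin{equation}\label{plateau}
\theta\, b=F(b)B .
\end{equation}

\begin{proposition}\label{prop}
For each $\theta\in(0,1)$, equation \eqref{plateau} has a unique positive solution $b^\theta$. Its mass $\cN(\theta)=\|b^\theta\|_1$ is a continuous decreasing bijection from $(0,1)$ onto $(0,\infty)$.
\end{proposition}

We define $\theta_N$ and the critical population $N_c$ by
\begin{equation}\label{Nc}
\cN(\theta_N)=N,\qquad N_c=\cN(\theta_A).
\end{equation}
The signs enter $N_c$ only through the number $\theta_A$.

\paragraph{Large state spaces.}
We consider a sequence of systems $(\Lambda,A,B,N)$ with $N\to\infty$, and omit its index. Let $\kappa=\max_{x,y}B(x,y)$, and let $\psi$ be the Perron vector of $B$, with $\min\psi=1$. In the following conditions $C_0$ is a fixed constant.
\begin{itemize}
\item[(H1)] The row sums of $B$ are at most $C_0$, its non-zero entries are at least $M^{-C_0}$, and $\theta_A\ge1/C_0$.
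\item[(H2)] $\max\psi\le C_0$, $\ \theta_A\le1-1/C_0$, $\ M\to\infty$ and $\kappa\log^4M\to0$.
\item[(G)] There are $\theta_+\le\theta_A$ and $\gamma>0$, with $\theta_A-\theta_+\to0$ and $\kappa\log^2M=o(\gamma^3)$, such that no eigenvalue of $A$ has its modulus in $(\theta_+-\gamma,\theta_+)$.
\end{itemize}
We write $\Pi$ for the orthogonal projection on the span of the eigenvectors of $A$ whose eigenvalues have modulus at least $\theta_+$. Our main result is the following.

\begin{theorem}\label{main}
Assume {\rm(H1)} and {\rm(H2)}. Fix $\delta\in(0,1)$ and suppose that $\delta N_c\le N\le N_c/\delta$. There is $c>0$, depending only on $C_0$ and $\delta$, for which the following hold.
\begin{itemize}
\item[\rm(a)] If $N\le(1-\delta)N_c$, then $\theta_N\ge\theta_A+c$ and $\E\log w=\log\theta_N+o(1)$. Moreover, in probability,
\begin{equation}\label{below}
w-\theta_N\to0,\qquad \frac{\|b-b^{\theta_N}\|_1}{N}\to0,\qquad \frac{\|D\|^2}{N}\to0 .
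\end{equation}
\item[\rm(b)] If $N\ge(1+\delta)N_c$ and {\rm(G)} holds, then $\E\log w=\log\theta_A+o(1)$. Moreover, with probability tending to one,
\begin{equation}\label{above}
\frac{\|D\|^2}{N}\ge c,\qquad \|D-D\Pi\|\le o(1)\,\|D\| .
\end{equation}
\item[\rm(c)] In all cases, every limit point as $T\to\infty$ of $\bigl(\E\prod_{n=1}^Tw(\eta_n)\bigr)^{1/T}$ is equal to $\max\{\theta_N,\theta_A\}+o(1)$.
\end{itemize}
\end{theorem}

Below $N_c$, then, the process settles on a wrong eigenvalue, however long it runs. As soon as $N$ exceeds $N_c$ by a fixed proportion, the error vanishes in the limit. Part (c) is the same transition for the reweighted growth rate, which is used to remove the bias of population control \cite{He}. Parts (a) and (c) need no spectral gap. No part assumes that the graph of $B$ is an expander, or that the eigenvectors of $A$ are delocalized.

\begin{remark}
Let $dB$ be the adjacency matrix of a connected, non-bipartite, $d$-regular graph with $d/\log^4M\to\infty$. Obtain $A$ by putting signs on the edges, in any way that keeps $\theta_A$ away from $0$ and $1$. Then $b^\theta$ is constant, $\theta_N=\sigma(N/M)$, and
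\begin{equation}\label{bessel}
N_c=\alpha M,\qquad\text{where}\qquad e^{-\alpha}\bigl(I_0(\alpha)+I_1(\alpha)\bigr)=\theta_A .
\end{equation}
The critical density $\alpha$ behaves as $2(1-\theta_A)$ near $\theta_A=1$, and as $2/(\pi\theta_A^2)$ near $\theta_A=0$.
\end{remark}

\begin{remark}
Under (H1), condition (G) is automatic when $M\to\infty$ and $\kappa\le M^{-4/5}$. Indeed $\operatorname{tr}A^2\le C_0\kappa M$, so only $O(M^{1/5})$ eigenvalues have modulus above $\theta_A/2$. Their moduli leave a gap of order at least $M^{-1/5}/\log M$ within distance $1/\log M$ of $\theta_A$.

This covers $k\ge2$ fermions on a torus with a continuous symmetric potential $V$. Let $p$ be the heat kernel at a fixed time, and let the sites be the $k$-point subsets of a fine grid. Take $A(x,y)$ proportional to $e^{-V(x)}\det[p(x_i,y_j)]e^{-V(y)}$, and define $B$ in the same way with the permanent. All entries of $B$ are then of order $1/M$.
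\end{remark}

Condition (H2) makes $N_c$ of order $M$. It also excludes large diagonal entries, so we do not claim that \eqref{Nc} is the plateau of {\sc fciqmc} with a short time step. Without (H2) we prove an upper bound on the number of particles needed. Let $\Delta$ be the diameter of the graph of $B$, and put
\[
L=\log(MN).
\]

\begin{theorem}\label{general}
Assume {\rm(H1)}. Put $\theta_+=\theta_A$, and let $\gamma\in(0,\theta_A]$ be such that no eigenvalue of $A$ has its modulus in $(\theta_A-\gamma,\theta_A)$. Let $S=\{x:\sum_yB(x,y)>\theta_A-\gamma\}$. If
\begin{equation}\label{enough}
\frac{|S|\,L}{\gamma^4}\Bigl(\Delta+\frac L\gamma\Bigr)=o(N),
\end{equation}
then $\E\log w=\log\theta_A+o(\gamma)$. With probability tending to one, $D\ne0$ and $\|D-D\Pi\|\le o(1)\|D\|$.
\end{theorem}

For a fixed matrix this is a signed counterpart of Theorem \ref{afg}. In general, the sites outside $S$ enter \eqref{enough} only through $\log M$ and $\Delta$, and the bound involves no time horizon.

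The picture behind the proofs is that of \cite{SBF}, and the linear evolution of the signed density is also the starting point of \cite{BQ}. We borrow Krasnosel'ski\u\i's comparison argument for concave maps \cite{Kr}, the cone estimate for the noisy power method \cite{HP}, and the comparison of entrance and exit probabilities from \cite{FW}.

Section \ref{sec.one} collects estimates on a single generation, and Section \ref{sec.plateau} treats the plateau equation. Theorem \ref{general} is proved in Section \ref{sec.order} and Theorem \ref{main} in Section \ref{sec.main}.

\section{One generation}\label{sec.one}

We assume (H1). The positive constants $c,C$ depend only on $C_0$ and $\delta$, and may change from line to line; $f\asymp g$ means $cg\le f\le Cg$. Inequalities are meant to hold far enough along the sequence. A quantity is \emph{negligible} if it is $O(e^{-aL})$ for every $a$, uniformly in the configuration and the sites involved. A prime indicates evaluation at $\eta'$. Since $B$ has spectral radius $1$, we have $1/M\le\kappa\le1$.

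Let $\P_0$ and $\E_0$ refer to the draw \eqref{step}, given $\eta$, before the outcome $0$ is discarded. The total number of children is odd with probability at least $1/3$. Hence passing from $\P_0$ to the true transition law multiplies probabilities by at most $3$. It can only increase the mean of a non-negative function that vanishes at $\eta'=0$.

\begin{lemma}\label{skellam}
Let $Y$ be the difference of independent Poisson variables with means $(b+D)/2$ and $(b-D)/2$. Then
\begin{gather}
\P(Y\text{ is odd})=\tfrac12(1-e^{-2b}),\label{odd}\\
\E|Y|\le\min\bigl\{b,\ |D|+\sqrt b,\ F(b)+D^2/2\bigr\},\label{absY}\\
\E e^{-a|Y|}\le\exp\bigl(-aF(\beta)+a^2\beta/2\bigr)\qquad\text{for }a\ge0,\ 0\le\beta\le b.\label{laplace}
\end{gather}
\end{lemma}

\begin{proof}
The sum of the two variables is Poisson with mean $b$, while $Y$ has mean $D$ and variance $b$. This gives \eqref{odd} and the first two bounds in \eqref{absY}. For the rest we use
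\[
\E\cos(uY)=e^{-b(1-\cos u)}\cos(D\sin u),\qquad
|k|=\frac1\pi\int_0^\pi\frac{1-\cos ku}{1-\cos u}\,du\quad(k\in\Z).
\]
For $D=0$, these formulas show that $\E|Y|$ has derivative in $b$ equal to
\begin{equation}\label{Fprime}
\frac1\pi\int_0^\pi e^{-b(1-\cos u)}du=e^{-b}I_0(b)=F'(b),
\end{equation}
so $\E|Y|=F(b)$. For general $D$, the third bound in \eqref{absY} follows from $1-\cos(D\sin u)\le\frac12D^2(1-\cos u)(1+\cos u)$.

The function $k\mapsto e^{-a|k|}$ is a mixture of the functions $\cos ku$, with the Poisson kernel as weight. Therefore $\E e^{-a|Y|}\le\E e^{-a|Y_0|}$, where $Y_0$ has parameters $(\beta,0)$. We get \eqref{laplace} from $e^{-x}\le1-x+x^2/2$ for $x\ge0$.
\end{proof}

Suppose that a function $f$ of the family of children changes by at most $a$ when one child is added. Then
\begin{equation}\label{conc}
\P_0\bigl(f>\E_0f+a\sqrt{tN}\bigr)\le e^{-t/3},\qquad 1\le t\le N.
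\end{equation}
To see this, let the children arrive at independent uniform times in $[0,1]$. The conditional expectations of $f$ form a martingale with jumps bounded by $a$ and bracket bounded by $a^2N$. Bernstein's inequality for martingales bounds the left side of \eqref{conc} by $\exp(-t/(2+\frac23\sqrt{t/N}))$.

Both theorems will rest on a bound of the form
\begin{equation}\label{drift}
\E_0\ip{|\eta'|B}{h}\le\theta\ip bh+Cs\sqrt N\,\|D\|\qquad\text{for all }\eta,
\end{equation}
where $h$ is a vector with $1\le h\le C$, $\ \theta\ge0$ and $N^{-1/2}\le s\le1$. Given such a bound, define
\[
H=\frac{\ip bh}{N},\qquad v=\frac{sD}{H\sqrt N},\qquad
r=\frac{\ip{|\eta'|B}{h}}{\ip bh},\qquad \xi=\frac{s(\eta'-D)A}{H\sqrt N}.
\]
Then $1\le H\le C$ and $\|v\|\le\sqrt N$. When $\eta'\ne0$, the definitions \eqref{wbD} give
\begin{equation}\label{power}
r=\frac{w'H'}{H},\qquad r\,v'=vA+\xi .
\end{equation}

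\begin{lemma}\label{regular}
Assume \eqref{drift}. Let $1\le t\le N$ and $\tau=s\sqrt{\kappa t}$. There is a constant $C_1$ such that, for every $\eta$, with probability at least $1-9e^{-t/3}$,
\begin{equation}\label{reg}
\|\eta'\|_1\le2N,\qquad \|\xi\|\le C_1\tau,\qquad r\le\theta+C_1\sqrt{t/N}+C_1\|v\| .
\end{equation}
\end{lemma}

\begin{proof}
The rows of $A$ have squared norm at most $C_0\kappa$. Under $\P_0$, the coordinates of $\eta'-D$ are independent and centred, with variances $b(y)$. Hence
\begin{equation}\label{xi}
\E_0\|\xi\|^2\le C_0s^2\kappa .
\end{equation}
Also $\E_0\|\eta'\|_1\le N$, and $\E_0r\le\theta+C\|v\|$ by \eqref{drift}. One more child changes $\|\eta'\|_1$, $\|\xi\|$ and $r$ by at most $1$, $s\sqrt{C_0\kappa/N}$ and $C/N$, respectively. We apply \eqref{conc} three times.
\end{proof}

A step satisfying \eqref{reg} is called \emph{regular}.

Finally, $M^{-C_0}/N\le w\le C_0\|\eta\|_1/N$, and under $\P$ the variable $\|\eta\|_1$ has Poisson tails. So $\E(\log w)^2\le CL^2$. If $\Phi$ is a positive function of the configuration with $|\log\Phi|\le CL$, stationarity gives
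\begin{equation}\label{average}
\E\log w=\E\log\frac{w'\Phi'}{\Phi}.
\end{equation}
By the Cauchy-Schwarz inequality, an event of negligible probability makes a negligible contribution to the right side.

\section{Proof of Proposition \ref{prop}}\label{sec.plateau}

By \eqref{Fprime}, we have $F'>0$ and $F''<0$ on $[0,\infty)$. Thus $\sigma(b)=\int_0^1F'(bu)\,du$ has negative derivative on $[0,\infty)$, and decreases from $1$ to $0$. The ratio $bF'(b)/F(b)=I_0(b)/(I_0(b)+I_1(b))$ is less than $1$ for $b>0$, and tends to $1/2$ at infinity. So for each $b_0>0$ there is $c=c(b_0)>0$ with
\begin{equation}\label{elastic}
bF'(b)\le(1-c)F(b),\qquad F(ab)\le a^{1-c}F(b)\qquad\text{for }b\ge b_0,\ a\ge1 .
\end{equation}

Call a positive vector a subsolution if $\theta b\le F(b)B$, and a supersolution if the reverse inequality holds. Every subsolution $b$ lies below every supersolution $\tilde b$. Otherwise $a=\max b/\tilde b>1$, and at every site
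\[
\theta b\le F(a\tilde b)B<aF(\tilde b)B\le\theta a\tilde b,
\]
which contradicts the definition of $a$. This proves uniqueness.

Let $\alpha=\sigma^{-1}(\theta)$ and $\bar\psi=\max\psi$. Since $\psi B=\psi$, the vector $\alpha\psi$ is a supersolution and $\alpha\psi/\bar\psi$ is a subsolution. Iterating the increasing map $b\mapsto F(b)B/\theta$ from the latter gives a solution, and
\begin{equation}\label{flat}
\sigma^{-1}(\theta)/\bar\psi\le b^\theta\le\sigma^{-1}(\theta)\,\bar\psi .
\end{equation}

Now let $\tilde\theta<\theta$. For the equation with parameter $\tilde\theta$, the vector $b^\theta$ is a subsolution and not a solution. By \eqref{elastic}, $(\theta/\tilde\theta)^{1/c}b^\theta$ is a supersolution. Hence
\begin{equation}\label{lip}
\cN(\theta)<\cN(\tilde\theta)\le(\theta/\tilde\theta)^{1/c}\cN(\theta),
\end{equation}
where $c$ is bounded below when $\bar\psi$ is bounded and $\theta$ stays away from $1$. Together with \eqref{flat}, this proves the proposition. \qed

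\medskip

Linearizing at the solution gives \eqref{drift} with the sharp value of $\theta$.

\begin{lemma}\label{certificate}
Assume {\rm(H1)}, {\rm(H2)} and $\delta N_c\le N\le N_c/\delta$, and put $b^*=b^{\theta_N}$. Then $N\asymp M$, $\ b^*\asymp1$ and $c\le\theta_N\le1-c$. Moreover \eqref{drift} holds, for a suitable $h$, with $\theta=\theta_N$ and $s=1$.
\end{lemma}

\begin{proof}
The first assertions follow from \eqref{flat}, applied at $\theta_A$ and at $\theta_N$. Note also that the row sums of $B$ are at least $1/C_0$, since $B\psi=\psi$.

Put $a=F(b^*)-b^*F'(b^*)$, so that $a\asymp1$ by \eqref{elastic}. Define a matrix $\Gamma$ with positive entries by
\[
\Gamma f(x)=F'(b^*(x))\,Bf(x)+N^{-1}\ip a{Bf}.
\]
By concavity $F(b)\le F'(b^*)b+a$. Hence, for $f\ge0$ and for $b\ge0$ of mass $N$,
\begin{equation}\label{tangent}
\ip{F(b)B}{f}\le\ip b{\Gamma f},
\end{equation}
with equality when $b=b^*$. The equality says that $b^*$ is a positive left eigenvector of $\Gamma$ with eigenvalue $\theta_N$. By the Perron-Frobenius theorem there is $h>0$ with $\Gamma h=\theta_Nh$.

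Normalize $h$ by $\|h\|_1=M$. Then $N^{-1}\ip a{Bh}\asymp1$, so $h\ge c$. For the upper bound let $R=\max h/F(b^*)$. By \eqref{plateau} and the symmetry of $B$, we have $Bh\le R\theta_Nb^*$. Therefore
\[
\theta_Nh\le R\theta_Nb^*F'(b^*)+C\le(1-c)R\theta_NF(b^*)+C .
\]
At a site where the maximum is attained, this gives $R\le C$. After rescaling, $1\le h\le C$.

Finally, \eqref{absY} and \eqref{tangent} give
\[
\E_0\ip{|\eta'|}{Bh}\le\theta_N\ip bh+C\min\{\|D\|^2,N\},
\]
and the minimum is at most $\sqrt N\|D\|$.
\end{proof}

\section{Proof of Theorem \ref{general}}\label{sec.order}

The next lemma shows that the signs become ordered when \eqref{drift} holds with $\theta$ below the top of the spectrum of $A$. It is used for both theorems. Let $\varphi$ be a unit eigenvector of $A$ with eigenvalue $\pm\theta_A$, and fix a site $y_0$ with $|\varphi(y_0)|\ge M^{-1/2}$.

\begin{lemma}\label{order}
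Assume {\rm(H1)} and \eqref{drift}. Suppose that $c\le\theta_+\le\theta_A$, that $0<\gamma\le g\le\theta_+-\theta$, and that no eigenvalue of $A$ has its modulus in $(\theta_+-\gamma,\theta_+)$. Let $k\ge0$ be an integer such that the stationary probability that $b$ vanishes at all sites within distance $k$ of $y_0$ is negligible. Suppose that there is $t\in[1,N]$ with
\begin{equation}\label{tcond}
\sqrt{t/N}=o(g),\qquad \tau=s\sqrt{\kappa t}=o(\gamma g),\qquad (k+L/\gamma)L=o(t).
\end{equation}
Then, outside an event of negligible probability,
\[
\|D\Pi\|\ge cg\sqrt N/s,\qquad \|D-D\Pi\|\le\frac{C\tau}{\gamma g}\,\|D\| .
\]
Moreover $\log\theta_+-o(\gamma)\le\E\log w\le\log\theta_A+o(\gamma)$.
\end{lemma}

\begin{proof}
By \eqref{tcond}, $\gamma\ge1/N$, and irregular steps have negligible probability. We find a set $\cG$ that is much harder to leave than to enter.

\emph{Favourable steps.} Put $X=\|v\Pi\|$ and $\theta_0=\theta_+-\gamma/2\ge c$. When $X>0$, put $p=1/X$ and $q=\|v-v\Pi\|/X$, and call a step \emph{favourable} if it is regular and
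\[
\|(vA+\xi)\Pi\|\ge\theta_0X .
\]
Such a step has $\eta'\ne0$. In a regular step, $r\le\theta_0-g/4+C_1X(1+q)$. So in a favourable step \eqref{power} gives, for a constant $C_2$,
\begin{align*}
p'&\le\frac{r}{\theta_0X}\le\Bigl(1-\frac g4\Bigr)p+C_2(1+q),\\
q'&\le\frac{(\theta_+-\gamma)qX+C_1\tau}{\theta_0X}\le\Bigl(1-\frac\gamma2\Bigr)q+C_2\tau p .
\end{align*}
Let $p_*=16C_2/g$ and $q_*=4C_2\tau p_*/\gamma$. By \eqref{tcond}, $q_*\to0$. At $(p_*,q_*)$, the two right sides are at most $(1-\gamma/8)p_*$ and $(1-\gamma/8)q_*$. They are affine in $(p,q)$, with non-negative coefficients. Hence $R=\max\{1,p/p_*,q/q_*\}$ satisfies
\begin{equation}\label{R}
R'\le\max\{1,(1-\gamma/8)R\}\qquad\text{in a favourable step.}
\end{equation}

Let $\cG=\{X>0,\ R=1\}$. On $\cG$ we have $C_1\tau/X\le C_1\tau p_*=o(\gamma)$. Since $\|vA\Pi\|\ge\theta_+X$, every regular step from $\cG$ is favourable. So the process leaves $\cG$ with probability at most $9e^{-t/3}$ per step.

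\emph{Entering $\cG$.} Let $\cC$ be the set of configurations with $\|\eta\|_1\le2N$ and with $b(y)>0$ for some $y$ within distance $k$ of $y_0$. Its complement has negligible stationary probability. Start from $\eta\in\cC$, with such a site $y$. As $w\le2C_0$, (H1) gives $b(y)\ge e^{-CL}$. By \eqref{odd}, with probability at least $e^{-CL}$ the step is regular and $\eta'(y)\ne0$. Then $b'$ is positive at all neighbours of $y$. After at most $k$ such steps we have $b(y_0)\ge e^{-CL}$.

In the next draw, both parities of $\eta'(y_0)$ have probability at least $e^{-CL}$. Given the other coordinates, at most one value of $\eta'(y_0)$ makes $|\ip{\eta'}{\varphi}|<M^{-1/2}/2$. So with probability at least $e^{-CL}$ the step is regular and
\[
X'\ge\frac{s\,\theta_A|\ip{\eta'}{\varphi}|}{w'H'\sqrt N}\ge e^{-CL}.
\]
Then $R'\le e^{CL}$, because $\|v'\|\le\sqrt N$ and $q_*\ge c\tau\ge e^{-CL}$.

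Suppose now that $R\le e^{CL}$, so that $X\ge e^{-CL}$. Let $f$ be the unit vector in the direction of $vA\Pi$. A regular step is favourable if $\ip\xi f\ge-\gamma X/2$. Under $\P_0$ the variable $\ip\xi f$ is centred, and its variance is at most $1$ by \eqref{xi}. By Cantelli's inequality,
\[
\P_0\bigl(\ip\xi f\ge-\gamma X/2\bigr)\ge\frac{\gamma^2X^2}{4+\gamma^2X^2}.
\]
So the step is favourable with probability at least $e^{-CL}$. By \eqref{R}, $R$ does not increase along favourable steps, and it equals $1$ after $CL/\gamma$ of them. With $T=k+1+\lceil CL/\gamma\rceil$, we conclude that
\[
\P(\eta_T\in\cG\mid\eta_0=\eta)\ge e^{-CLT}\qquad\text{for all }\eta\in\cC .
\]

\emph{Stationarity.} The flows into and out of $\cG$ are equal, so
\[
e^{-CLT}\,\P(\eta_0\in\cC\setminus\cG)\le\P(\eta_0\notin\cG,\,\eta_T\in\cG)
=\P(\eta_0\in\cG,\,\eta_T\notin\cG)\le9Te^{-t/3}.
\]
Since $LT=o(t)$, the probability of $\cG^c$ is negligible. The inequalities $p\le p_*$ and $q\le q_*$ give the two bounds on $D$.

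Finally, apply \eqref{average} with $\Phi=H\max\{X,1/p_*\}$. For a regular step from $\cG$,
\[
\frac{w'\Phi'}{\Phi}=\frac{\|(vA+\xi)\Pi\|}{X}\in[\theta_+-o(\gamma),\ \theta_A+o(\gamma)].
\]
This proves the last assertion.
\end{proof}

We turn to Theorem \ref{general}. The set $S$ is not empty, since some row sum of $B$ is at least $1$. Take $h=1$ and $s=\sqrt{|S|/N}$. In \eqref{absY}, use the first bound outside $S$ and the second on $S$. By the Cauchy-Schwarz inequality,
\[
\E_0\|\,|\eta'|B\|_1\le(\theta_A-\gamma)N+C_0\sqrt{|S|}\,\bigl(\sqrt N+\|D\|\bigr).
\]
By \eqref{enough}, $s=o(\gamma)$. So \eqref{drift} holds with $\theta=\theta_A-\gamma/2$. Again by \eqref{enough}, we can choose $t$ with
\[
(\Delta+L/\gamma)L=o(t),\qquad t=o(N\gamma^4/|S|).
\]
Lemma \ref{order} applies with $k=\Delta$, and with $\gamma/2$ in place of both $\gamma$ and $g$. The theorem follows. \qed

\section{Proof of Theorem \ref{main}}\label{sec.main}

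We take $b^*$, $h$, $\theta=\theta_N$ and $s=1$ from Lemma \ref{certificate}. Here $L\asymp\log M$, so (H2) implies that
\begin{equation}\label{negl}
\exp\bigl(-c/(\kappa L^3)\bigr)\quad\text{is negligible.}
\end{equation}
By \eqref{lip}, we have $\theta_N\ge\theta_A+c$ in case (a), and $\theta_N\le\theta_A-c$ in case (b).

We start with an upper bound on the growth rate. Use Lemma \ref{regular} with $t=L^2$. Then $\tau=L\sqrt\kappa\to0$, and irregular steps have negligible probability. Put
\[
z=\|v\|/\sqrt\tau,\qquad \Psi=H(1+z),
\]
so that $1\le\Psi\le e^{CL}$. By \eqref{power},
\begin{equation}\label{Psi0}
\frac{w'\Psi'}{H}=r+\frac{\|vA+\xi\|}{\sqrt\tau}\le r+\theta_Az+\frac{\|\xi\|}{\sqrt\tau}.
\end{equation}
In a regular step this gives
\begin{equation}\label{Psi}
\frac{w'\Psi'}{\Psi}\le\frac{\theta_N+\theta_Az}{1+z}+o(1),
\end{equation}
where the error term does not depend on the configuration.

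The matching lower bound would fail if the population stayed in a part of $\Lambda$, since it would be denser there and would cancel faster. The next lemma rules this out.

\begin{lemma}\label{colonize}
Outside an event of negligible stationary probability, $b(y)\ge c/L$ for all $y\in\Lambda$.
\end{lemma}

\begin{proof}
We truncate $b$ at a low level that depends on the configuration. We then show that the truncated mass grows in the mean unless almost every site has reached this level.

\emph{The level.} Put $J=\ip b\psi/N\in[1,C_0]$. Then $w'J'=\ip{|\eta'|}{\psi}/N$, which has mean at most $J$ under $\P_0$. By \eqref{conc}, $w'J'\le(1+L^{-2})J$ except with negligible probability. By \eqref{Psi}, $w'\Psi'\le(1-c)\Psi$ except with negligible probability. The function
\[
\Theta=J^{1-1/L}\,\Psi^{1/L}
\]
satisfies $1\le\Theta\le C$, and on these two events
\begin{equation}\label{Theta}
w'\Theta'\le(1-4\eps)\Theta,\qquad\text{where }\eps=c_1/L
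\end{equation}
and $c_1>0$ is a small constant. Let $\rho=c_2\eps\Theta$, with a constant $c_2>0$ so small that always $\rho\psi\le\eps$. Define
\[
u=\min\{1,\ b/(\rho\psi)\},\qquad K(y,x)=B(y,x)\psi(x)/\psi(y).
\]
The matrix $K$ is stochastic. It is reversible for the probability $m$ proportional to $\psi^2$, and $m(y)\asymp1/M$.

\emph{One step.} We claim that, for all $\eta$ and $y$,
\begin{equation}\label{kpp}
\E[u'(y)\mid\eta]\ge\min\{1,(1+\eps)Ku(y)\}-\text{negligible}.
\end{equation}
It is enough to prove this under $\P_0$, with $u'=0$ when $\eta'=0$. Let $\beta=\rho\psi u$, so that $\beta\le\min\{b,\eps\}$. By \eqref{odd}, $\P_0(\eta'(x)\ne0)\ge(1-\eps)\beta(x)$. We can therefore construct independent Bernoulli variables $\zeta(x)\le|\eta'(x)|$ with means $(1-\eps)\beta(x)$. By \eqref{Theta}, except with negligible probability,
\[
u'(y)\ge\min\{1,W\},\qquad\text{where}\quad W=\frac{\sum_x\zeta(x)B(x,y)}{(1-4\eps)\rho\psi(y)} .
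\]
The variable $W$ is at most $CL$. It is a sum of independent terms in $[0,C\kappa L]$, and its mean $\mu$ is at least $(1+3\eps)Ku(y)$. We apply Chernoff's bounds. If $\mu\le1/2$, then $\P_0(W>1)\le\exp(-c/(\kappa L))$, so $\E_0\min\{1,W\}$ differs negligibly from $\mu$. If $\mu>1/2$, then $\P_0(W<(1-\eps)\mu)\le\exp(-c/(\kappa L^3))$. In both cases \eqref{kpp} follows, by \eqref{negl}.

\emph{Stationarity.} For $a\in[0,1]$ we have $\min\{1,(1+\eps)a\}\ge a+\eps a(1-a)$. Average \eqref{kpp} over $m$ and over the stationary measure. Since $m(Ku)=m(u)$ and $\E\,m(u')=\E\,m(u)$, we find that
\[
\E\,m\bigl(Ku\,(1-Ku)\bigr)\quad\text{is negligible.}
\]
The matrix $K^2$ is irreducible, because $B$ is aperiodic, and its non-zero entries are at least $M^{-C}$. Joining a maximum of $u$ to a minimum by a path of at most $M$ steps, we get
\[
m(u^2)-m((Ku)^2)=\frac12\sum_{x,y}m(x)K^2(x,y)\bigl(u(x)-u(y)\bigr)^2\ge M^{-C}\bigl(m(u^2)-m(u)^2\bigr).
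\]
Adding $m(u)-m(u^2)\ge0$ gives
\[
m\bigl(Ku\,(1-Ku)\bigr)\ge M^{-C}\,m(u)\bigl(1-m(u)\bigr).
\]
Some site has $b\ge N/M\ge\eps$, and $u=1$ there, so $m(u)\ge c/M$. It follows that $\E\,m(1-u)$ is negligible. By Markov's inequality, $u\ge1/2$ at every site, except with negligible probability. On this event $b\ge\rho/2\ge c/L$.
\end{proof}

We now compare $b$ with the solution of the plateau equation. Put $\ell=\min_yb(y)/b^*(y)$. Both vectors have mass $N$, so
\begin{equation}\label{ell}
\ell\le1,\qquad \|b-b^*\|_1\le2(1-\ell)N .
\end{equation}

\begin{lemma}\label{lower}
Outside an event of negligible stationary probability,
\begin{equation}\label{ellstep}
w'\ell'\ge(1-1/L)\,\theta_N\,\ell\,\bigl(1+c(1-\ell)\bigr).
\end{equation}
Consequently $\E\log w\ge\log\theta_N+c\,\E(1-\ell)-o(1)$.
\end{lemma}

\begin{proof}
By Lemma \ref{colonize}, we may assume that $\ell\ge c_3/L$ for a constant $c_3>0$. Fix $y$, and put $\beta=\ell b^*$ and $\mu=(F(\beta)B)(y)$. We have $\beta\le b$ and $\beta\le CF(\beta)$, and so $\mu\ge c/L$. By \eqref{laplace} and the independence of the sites,
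\[
\E_0\exp\bigl(-a(|\eta'|B)(y)\bigr)\le\exp\bigl(-a\mu+Ca^2\kappa\mu\bigr),\qquad a\ge0 .
\]
The choice $a=1/(2C\kappa L)$ gives
\[
\P_0\bigl((|\eta'|B)(y)<(1-1/L)\mu\bigr)\le\exp\bigl(-c/(\kappa L^3)\bigr).
\]
We sum over $y$ and use \eqref{negl}. Except with negligible probability, $w'b'\ge(1-1/L)F(\ell b^*)B$ at all sites. Since $b^*\asymp1$, and the derivative of $\sigma$ is bounded away from zero on bounded intervals,
\[
F(\ell b^*)=\ell\,\frac{\sigma(\ell b^*)}{\sigma(b^*)}\,F(b^*)\ge\ell\bigl(1+c(1-\ell)\bigr)F(b^*).
\]
Now \eqref{plateau} gives \eqref{ellstep}. The last assertion follows from \eqref{average} with $\Phi=\max\{\ell,c_3/L\}$.
\end{proof}

\paragraph{Part (a).}
Since $\theta_N\ge\theta_A+c$, the bound \eqref{Psi} and the identity \eqref{average} with $\Phi=\Psi$ give
\[
\E\log w\le\log\theta_N-c\,\E\frac z{1+z}+o(1).
\]
Comparing with Lemma \ref{lower}, we obtain $\E\log w=\log\theta_N+o(1)$, and also $z\to0$ and $\ell\to1$ in probability. The last two limits in \eqref{below} follow from \eqref{ell} and from $\|D\|^2/N=H^2\tau z^2$. In particular $\Psi-\ip{b^*}{h}/N\to0$ in probability, and by stationarity the same holds for $\Psi'$. Then \eqref{Psi} and \eqref{ellstep} give $w'-\theta_N\to0$ in probability.

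\paragraph{Part (b).}
Here $\theta_+-\theta_N\ge g$ for a constant $g>0$. Replacing $\gamma$ by $\min\{\gamma,g\}$ preserves (G). By (G), we can make a new choice of $t$ with
\[
L^2/\gamma=o(t),\qquad t=o(\gamma^2/\kappa).
\]
Then $t=o(N)$, because $1/\kappa\le M$. So \eqref{tcond} holds with $k=0$, and Lemma \ref{colonize} shows that this value of $k$ is allowed. Lemma \ref{order} gives all the assertions.

\paragraph{Part (c).}
The row sums of $B$ are at least $1/C_0$, so $b\le C_0\kappa N$. By \eqref{odd},
\[
\P_0(\eta'=0)\le\exp\Bigl(-c\sum_y\min\{b(y),1\}\Bigr)\le e^{-c/\kappa}.
\]
Discarding the outcome $0$ therefore multiplies the mean of a non-negative variable by at most $1+o(1)$. We take expectations in \eqref{Psi0}, using \eqref{drift} and \eqref{xi}, and get
\[
\E[w'\Psi'\mid\eta]\le\bigl(\max\{\theta_N,\theta_A\}+o(1)\bigr)\Psi .
\]
Iterating, and using $1\le\Psi\le e^{CL}$, we obtain the upper bound.

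By Jensen's inequality and Lemma \ref{lower}, every limit point is at least $\theta_N-o(1)$. Next,
\[
\E\bigl[w'|\ip{D'}{\varphi}|\bigm|\eta\bigr]\ge\theta_A\,\E_0|\ip{\eta'}{\varphi}|\ge\theta_A|\ip D\varphi| .
\]
Since $|\ip D\varphi|\le N$, iteration gives
\[
\E\prod_{n=1}^Tw(\eta_n)\ge\frac{\theta_A^T}{N}\,\E|\ip D\varphi| .
\]
The last expectation is not zero. Indeed, by Lemma \ref{colonize} we have $b(y_0)>0$ with positive probability, and then $\ip{\eta'}{\varphi}\ne0$ with positive probability. So every limit point is also at least $\theta_A$. \qed

\end{document}
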